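\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[High-energy tails and hydrodynamic expansions]
{High-energy tails and the convergence of hydrodynamic expansions
for elastic and inelastic hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Hilbert and Chapman--Enskog series of the nonlinear
hard-sphere Boltzmann equation converge. For elastic collisions we prove
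that the Hilbert series diverges, in a uniform norm with polynomial weight,
for every flow with nonuniform temperature, and that the Chapman--Enskog
series of the uniform shear flow diverges in the same norm. At a point with
nonzero shear or temperature gradient, the series for the stress or the heat
flux diverges factorially for almost every value of the expansion rate.
Inelasticity reverses the answer for the shear flow: for any restitution
coefficient \(0<e<1\) the series converges whenever it can be constructed,
which is the case for \(e\) near one. The divergence of the distribution
function is proved by showing that a convergent series cannot carry the
high-energy tail that the equation produces. \\ \\
{\sc Keywords:} Boltzmann equation, Hilbert expansion, Chapman--Enskog
expansion, granular media, shear flow, high-energy tails.
\end{abstract}

\maketitle

\section*{Introduction}

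Hydrodynamic equations are obtained from the Boltzmann equation by
expanding the distribution function in powers of the Knudsen number,
following either Hilbert \cite{Hi} or Chapman and Enskog \cite{ChCo}.
Whether these series converge is a question as old as the methods
themselves; see \cite{Gr,GoKa} for its history. It is of particular
concern for granular gases. Their hydrodynamics is derived by the same
procedure \cite{BDKS}, but in a steadily sheared granular gas the reduced
shear rate is set by the inelasticity and cannot be made small at will
\cite{Go,Sa}.

We answer the question for hard spheres in three situations.
(i) For elastic collisions, the Hilbert series of every flow with
nonuniform temperature has radius of convergence zero.
(ii) The Chapman--Enskog series of the uniform shear flow diverges for
elastic collisions and converges for inelastic ones, provided in the
latter case that its coefficients exist.
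(iii) For elastic collisions, the Chapman--Enskog series for the stress
and the heat flux diverge factorially, apart from a set of values of
\(\dv u\) of capacity zero.

Our starting point is the work of Bobylev, Gamba and Panferov \cite{BGP}
on the tails of inelastic hard spheres under several types of forcing. The
equation behind the Chapman--Enskog series of the shear flow combines two
of their forcing terms, shear and negative friction. The principle made
quantitative in \cite{BGP}, that the loss term dominates the gain term at
high energies, is used here in both directions. In the inelastic case it
leads to geometric bounds on the coefficients. In the elastic case it
shows that the sum of a convergent series would have a Maxwellian tail up
to a speed \(R\), provided the Knudsen number is small in terms of \(R\).
Analyticity in the Knudsen number then extends this bound to values at
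which it is false, because fast particles arrive from hotter regions or
are accelerated by the shear.

The earlier results on convergence concern linear equations or
simplified collision models. For linearized hard spheres, the
hydrodynamic modes are analytic in the wave number \cite{McL,ElPi}, so the
series converge for long waves. The divergence in (i) is therefore a
nonlinear effect. Santos, Brey and Dufty \cite{SBD} found that the series
for the shear stress diverges in the BGK model unless the interaction is
of Maxwell type. For Maxwell molecules that series converges \cite{GaSa}.
Factorial growth has also been observed in expanding relativistic fluids
\cite{HJW}. Using a kinetic model of the BGK type, Santos \cite{Sa}
discovered that inelasticity makes the shear series converge, and he
traced this to collisional cooling. Our result (ii) confirms his
prediction, at the level of the distribution function, for the Boltzmann
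equation itself.

For the nonlinear equation, rigorous work has dealt with truncated
expansions. They approximate true solutions \cite{Ca}, including
solutions in shear flow \cite{DuLi}, although the truncated equations of
Burnett type are unstable \cite{Bo}. The inelastic shear flow of Maxwell
molecules is studied in \cite{CCDL}. To our knowledge, neither convergence
nor divergence of the full series has been proved before for the nonlinear
hard-sphere equation.

Several of our tools are known. Uniform bounds with polynomial weights go
back to Carleman \cite{Car}, and comparison arguments with Maxwellian
weights to Gamba, Panferov and Villani \cite{GPV}. The doubling argument
for lower bounds is that of Pulvirenti and Wennberg \cite{PuWe}; see
\cite{Mo} for its spatially inhomogeneous form. The facts we need about
the homogeneous cooling state are due to Mischler and Mouhot
\cite{MM1,MM2}.

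The main results are stated in Section~\ref{sec:prelim}.
Section~\ref{sec:gain} collects estimates of the gain term. In
Section~\ref{sec:tails} we bound the tails of solutions close to a local
Maxwellian, without assuming that they are nonnegative.
Section~\ref{sec:coef} treats the Chapman--Enskog coefficients, and the
theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries and main results}
\label{sec:prelim}

Let \(0<e\le1\) be the restitution coefficient and \(\beta=\frac{1+e}2\).
As in \cite{BGP}, the collision operator is
\[
Q(g,\tilde g)=Q^+(g,\tilde g)-g\,\nu_{\tilde g},\qquad
\nu_{\tilde g}=\tilde g*|v|,
\]
where
\[
\int Q^+(g,\tilde g)\,\psi\,dv=\frac1{4\pi}\iint g(v)\,\tilde g(w)\,|v-w|
\int_{S^2}\psi(v')\,d\sigma\,dw\,dv
\]
and
\[
v'=v+\tfrac\beta2\big(|v-w|\sigma-(v-w)\big),\qquad w'=v+w-v'.
\]
All velocities lie in \(\R^3\). For \(e=1\) the form \(Q^+\) is symmetric.
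We write \(\la v\ra=(1+|v|^2)^{1/2}\) and
\[
\|g\|_q=\operatorname{ess\,sup}\,\la v\ra^q|g|,
\]
the supremum being taken over all variables on which \(g\) depends.

Consider first the elastic equation with Knudsen number \(\eps\),
\begin{equation}\label{be}
\partial_tf+v\cdot\nabla_xf=\eps^{-1}Q(f,f),\qquad 0\le t\le t_0,\quad x\in\R^3 .
\end{equation}
By a {\em local Maxwellian} we mean a function
\[
M=\rho\,(2\pi T)^{-3/2}\exp\big(-|v-u|^2/2T\big)
\]
whose parameters \(\rho,u,T\) are \(C^1\) in \((t,x)\) and bounded together
with their first derivatives, with \(\rho\) and \(T\) bounded away from
zero. Spatially periodic flows are included.

\begin{definition}
A {\em Hilbert series} is a formal series \(\sum_{k\ge0}\eps^kf_k\) with real
continuous coefficients such that \(f_0=M\) is a local Maxwellian,
\(\|f_k\|_q<\infty\) for all \(k\) and \(q\), and, in the sense of
distributions,
\begin{equation}\label{hilbert}
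(\partial_t+v\cdot\nabla_x)f_{k-1}=\sum_{i=0}^kQ(f_i,f_{k-i}),\qquad k\ge1 .
\end{equation}
\end{definition}

Every smooth periodic solution of the compressible Euler equations gives
rise to such series, and the hydrodynamic part of each \(f_k\), \(k\ge1\),
can be prescribed freely at \(t=0\); see \cite{Ca}. No choice of these data
produces convergence.

\begin{thm}\label{thm:hilbert}
Let \(e=1\) and \(q>6\). If \(\nabla_xT\) does not vanish identically, then
every Hilbert series with leading term \(M\) satisfies
\[
\limsup_{k\to\infty}\|f_k\|_q^{1/k}=\infty .
\]
Thus the series diverges in this norm for every \(\eps\ne0\).
\end{thm}

Next, consider the uniform shear flow with rate \(\gamma\),
\begin{equation}\label{usf}
\partial_tf+\gamma\,v_1\partial_{v_2}f=Q(f,f).
\end{equation}
The Chapman--Enskog method looks for solutions that depend on time only
through the temperature:
\begin{equation}\label{normal}
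f=T^{-3/2}F\big(a,v/\sqrt T\big),\qquad a=\gamma/\sqrt T,\qquad
\dot T=-2\Lambda(a)\,T^{3/2}.
\end{equation}
Here \(F\) has unit mass, zero momentum and \(\int F|v|^2dv=3\), and it
must satisfy
\begin{equation}\label{F}
\Lambda(a)\big(\dv(vF)+a\,\partial_aF\big)+a\,v_1\partial_{v_2}F=Q(F,F).
\end{equation}
Put \(F=\sum a^kF_k\) and \(\Lambda=\sum a^k\Lambda_k\), and write \(G=F_0\),
\(\kappa=\Lambda_0\) and \(G_*=\dv(vG)\). At order zero,
\begin{equation}\label{hcs}
\kappa\,G_*=Q(G,G).
\end{equation}
At order \(k\ge1\),
\begin{equation}\label{rec}
(k\kappa+\A)F_k+\Lambda_kG_*=S_k,\qquad \int F_k\,(1,v,|v|^2)\,dv=0,
\end{equation}
where
\begin{gather*}
\A g=\kappa\dv(vg)-Q(G,g)-Q(g,G),\\
S_k=-v_1\partial_{v_2}F_{k-1}+\sum_{i=1}^{k-1}\Big(Q(F_i,F_{k-i})
-\Lambda_i\big((k-i)F_{k-i}+\dv(vF_{k-i})\big)\Big).
\end{gather*}

If \(e=1\), then \(\kappa=0\), \(G\) is the standard Gaussian, and
\eqref{rec} determines the classical coefficients, which are continuous
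and rapidly decreasing. If \(e<1\), then \(\kappa>0\) and \eqref{hcs} is the
equation of the homogeneous cooling state, whose solutions have
exponential tails \cite{BGP}. By \cite{MM1} it has a smooth isotropic
solution with
\begin{equation}\label{Gbounds}
c\,e^{-C|v|}\le G(v)\le C\,e^{-c|v|},
\end{equation}
and we fix any such solution. We use the notation
\[
\omega(v)=e^{\sqrt{|v|}},\qquad D=v\cdot\nabla_v,\qquad
X=L^1(\omega\,dv),\qquad X^1=\{g:\la v\ra g,\ Dg\in X\}.
\]

\begin{definition}
For \(e<1\), a {\em Chapman--Enskog series} is a real solution
\((F_k,\Lambda_k)_{k\ge1}\) of \eqref{rec} such that \(F_k\in X^1\) and, on
each sphere \(|v|=r\), \(F_k\) is a combination of spherical harmonics of
degree at most \(2k\).
\end{definition}

The last property is the natural one, since \(v_1\partial_{v_2}\) raises the
degree by at most two and \(Q\) commutes with rotations.

\begin{thm}\label{thm:shear}
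{\rm(i)} If \(e=1\), then \(\limsup_k\|F_k\|_q^{1/k}=\infty\) for every
\(q>6\).

{\rm(ii)} If \(0<e<1\), then every Chapman--Enskog series satisfies
\[
\operatorname{ess\,sup}\,\omega|F_k|+|\Lambda_k|\le C^k,\qquad k\ge1 .
\]
In particular, for small \(|a|\) it converges in all the norms
\(\|\cdot\|_q\). For small real \(a\) its sum is a nonnegative solution of
\eqref{F}.

{\rm(iii)} There is \(e_*<1\) such that for \(e_*<e<1\) the Chapman--Enskog
series exists and is unique.
\end{thm}

The last result concerns the constitutive relations. For \(e=1\) and smooth
fields \(\rho>0\), \(u\), \(T>0\), the Chapman--Enskog method gives formal series
\(\sum_{k\ge1}\eps^k\Pi_k\) and \(\sum_{k\ge1}\eps^kJ_k\) for the traceless
stress and the heat flux. The terms \(k=1,2,3\) are those of Navier--Stokes,
Burnett and super-Burnett order. The construction is recalled in
Section~\ref{sec:coef}. Let \(\Sigma\) be the symmetric traceless part of
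\(\nabla u\).

\begin{thm}\label{thm:flux}
Let \(e=1\), and let \(\rho,u,T\) be smooth near a point \(x_0\). Denote by
\(\Pi_k(s)\) and \(J_k(s)\) the coefficients at \(x_0\) for the fields
\(\rho\), \(u+s(x-x_0)\), \(T\). There is a set of logarithmic capacity zero
such that, for all real \(s\) outside it,
\[
\limsup_{k\to\infty}\Big(\frac{|\Pi_k(s)|}{k!}\Big)^{1/k}>0
\quad\text{if }\ \Sigma(x_0)\ne0,
\]
and
\[
\limsup_{k\to\infty}\Big(\frac{|J_k(s)|}{k!}\Big)^{1/k}>0
\quad\text{if }\ \nabla T(x_0)\ne0 .
\]
\end{thm}

\begin{remarks}
1) A set of capacity zero has Hausdorff dimension zero.
Theorem~\ref{thm:flux} applies to affine velocity fields with constant
\(\rho\) and \(T\), so the divergence is not caused by the growth of high
derivatives of the fields.
2) For every \(e<1\), equation \eqref{rec} is uniquely solvable once \(k\)
is large; see the proof of Theorem~\ref{thm:shear}(iii). The existence of
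the series can therefore be obstructed at finitely many orders only.
\end{remarks}

\section{Estimates of the gain term}
\label{sec:gain}

In terms of the direction \(n\) of the momentum transfer we have
\[
v'=v-\beta\big((v-w)\cdot n\big)n,\qquad
\frac{|v-w|}{4\pi}\,d\sigma=\frac{|(v-w)\cdot n|}{2\pi}\,dn .
\]
Taking \(v'\) as a variable in place of \((n,w\cdot n)\) gives the Carleman
representation
\begin{equation}\label{carleman}
Q^+(g,\tilde g)(v)=\frac1{\pi\beta^2}\int\frac{g(y)}{|v-y|}
\Big(\int_{\mathcal P(v,y)}\tilde g\Big)\,dy ,
\end{equation}
where \(\mathcal P(v,y)\) is the plane through \(y+(v-y)/\beta\) orthogonal to
\(v-y\). If \(e<1\), then for fixed \(w\) and \(n\) the map \(v\mapsto v'\) is
affine with Jacobian \(1-\beta>0\). Hence
\begin{equation}\label{young}
\|Q^+(g,\tilde g)\|_{L^\infty}\le C\,\|g\|_1\int\la w\ra|\tilde g|\,dw
\qquad(e<1).
\end{equation}

For the rest of this section let \(e=1\). Suppose that \(g=g(|v|^2)\) and
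\(\tilde g\) are isotropic, and let \(m(p)\) be the integral of \(\tilde g\)
over a plane at distance \(|p|\) from the origin. In \eqref{carleman} write
\(y=v+(s-p)n\) with \(p=v\cdot n\). This gives
\begin{equation}\label{radial}
Q^+(g,\tilde g)(v)=\frac1{|v|}\int_{-|v|}^{|v|}m(p)
\int_\R g\big(|v|^2-p^2+s^2\big)\,|s-p|\,ds\,dp .
\end{equation}
For a local Maxwellian we put \(V=v-u\) and \(b=1/(2T)\).

\begin{lemma}\label{lem:gain}
Let \(q>6\), \(0<\delta\le\frac12\), \(N\ge0\), and
\[
W=\la V\ra^q\exp\big(\min\{(1-\delta)b|V|^2,N\}\big).
\]
Then, with \(\vartheta=\frac4{q-2}<1\) and constants independent of \(N\),
\[
2\,Q^+(M,W^{-1})\le\big(\vartheta\rho|V|+C_\delta\big)W^{-1},\qquad
Q^+(W^{-1},W^{-1})\le C\la V\ra W^{-1}.
\]
\end{lemma}

\begin{proof}
By Galilean invariance we may take \(u=0\). Apply \eqref{radial} with
\(g=W^{-1}\) and \(m(p)=\rho\sqrt{b/\pi}\,e^{-bp^2}\). For \(|s|\ge|p|\),
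\[
\frac{W(v)}{W(y)}\le\Big(1+\frac{s^2-p^2}{\la v\ra^2}\Big)^{-q/2}.
\]
By symmetry in \(s\), the factor \(|s-p|\) may be replaced there by \(|s|\),
and the integral of the right-hand side against \(|s|\,ds\) equals
\(2\la v\ra^2/(q-2)\). This region therefore contributes at most
\(2\rho|v|/(q-2)+C\) to \(WQ^+\). For \(|s|\le|p|\) we have
\(W(v)/W(y)\le\la p\ra^qe^{(1-\delta)bp^2}\), and the contribution is at
most \(C_\delta\). This proves the first inequality.

The exponent in \(W\) is nondecreasing and subadditive in \(|v|^2\). By
conservation of energy it suffices to prove the second inequality for
\(N=0\). Then \(m(p)=C\la p\ra^{2-q}\), and the region \(|s|\ge|p|\)
contributes at most \(C\la v\ra\), as before. In the region \(|s|\le|p|\) the
part with \(p^2\le|v|^2/2\) contributes at most \(C\). The remaining part
contributes at most
\[
C\,\frac{\la v\ra^2}{|v|}\int_0^{|v|}p\,\big(1+|v|^2-p^2\big)^{(1-q)/2}dp
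\le C\la v\ra . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spread}
Let \(\chi_R\) be the indicator of the ball \(|v|\le R\), with \(R\ge2\). Then
\(Q^+(\chi_R,\chi_R)(v)\ge c/R\) for \(|v|^2\le2R^2-1\).
\end{lemma}

\begin{proof}
Use \eqref{radial} with \(m(p)=\pi(R^2-p^2)_+\). If \(|v|\ge R\), keep only
the region \(R^2-\frac12\le p^2\le R^2-\frac14\), \(s^2\le\frac12\), which
contributes at least \(c/|v|\). If \(|v|\le R\), keep only
\(|v|/4\le|p|\le|v|/2\), \(|s|\le R/4\), which contributes at least \(cR^4\).
\end{proof}

\section{Tails of solutions close to a local Maxwellian}
\label{sec:tails}

In this section \(e=1\) and \(q>6\). We treat two transport operators
together:
\begin{align*}
\text{(H)}\qquad&\T=\eps(\partial_t+v\cdot\nabla_x),&h&=\eps;\\
\text{(S)}\qquad&\T=\eps^2\partial_t+\eps v_1\partial_{v_2},&h&=\eps^2 .
\end{align*}
In case (S) nothing depends on \(x\), and \(u=0\). We assume that for all small
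\(\eps>0\) we are given real continuous functions \(f=f^\eps\) on
\(0\le t\le t_0\) such that
\begin{equation}\label{family}
\T f=Q(f,f),\qquad \|f-M\|_q\to0\quad(\eps\to0),
\end{equation}
where \(M\) is a fixed local Maxwellian. The sum of a power series need not
be nonnegative, so no sign is assumed. We write \(f_\pm=\max\{\pm f,0\}\),
and \(o(1)\) refers to \(\eps\to0\).

The characteristics of \(\T\) are parametrized by \(\tau\), with
\(dt/d\tau=h\). Since \(Q(f,f)\) is continuous, \eqref{family} holds along each
of them. Jensen's inequality gives \(\nu_M\ge\rho|V|\), and so for small \(\eps\)
\begin{equation}\label{nu}
c\la V\ra\le\nu_f\le C\la V\ra,\qquad \nu_f\ge\rho|V|-o(1)\la V\ra .
\end{equation}

We use the following maximum principle. Let \(Z\) be locally Lipschitz along
characteristics, with \(Z\le Z_0\) wherever \(t=0\) or \(|V|\le R_0\). If
\(\T Z\le0\) at almost all other points of each characteristic at which
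\(Z>Z_1\), then \(Z\le\max\{Z_0,Z_1\}\). This is seen by following a
characteristic backwards. Fix \(\alpha>0\) so small that
\[
\vartheta_1=\frac{\vartheta+\alpha}{1-\alpha}<1 .
\]

\begin{lemma}\label{lem:upper}
For every \(0<\delta\le\frac12\) there is \(\eta>0\) such that, for small
\(\eps\),
\[
|f|\le C\exp\big(-\min\{(1-\delta)b|V|^2,\ \eta t/h\}\big).
\]
\end{lemma}

\begin{proof}
Let \(\eta\le1\) and \(0\le N\le\eta/h\), and put
\[
W=\la V\ra^q\exp\big(\min\{(1-\delta)b|V|^2,Nt\}\big).
\]
The quantity \(|\T(b|V|^2)|\) is at most \(C\eps\la V\ra^3\) in case (H) and at
most \(C\eps\la V\ra^2\) in case (S). It matters only where
\(|V|^2\le C\eta/h\). Since also \(\T(Nt)\le\eta\), in both cases
\[
|\T\log W|\le\big(C\sqrt\eta+o(1)\big)\la V\ra .
\]
The difference \(g=f-M\) satisfies
\[
\T g+\nu_fg=2Q^+(M,g)+Q^+(g,g)-M\nu_g-\T M,
\]
and \(W(|M\nu_g|+|\T M|)=o(1)\) uniformly in \(N\). Put \(Z=W|g|\) and
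\(Y=\sup Z<\infty\). Choose \(\eta\) small and \(R_0\) large. By
Lemma~\ref{lem:gain} and \eqref{nu}, for \(|V|\ge R_0\) and small \(\eps\),
\[
\T Z\le\rho|V|\big(-(1-\alpha)Z+(\vartheta+\alpha)Y+CY^2+o(1)\big).
\]
Where \(t=0\) or \(|V|\le R_0\) we have \(Z=o(1)\). The maximum principle yields
\[
Y\le\vartheta_1Y+CY^2+o(1),
\]
uniformly in \(N\). Now \(Y\) is continuous in \(N\), and \(Y=o(1)\) for \(N=0\).
Hence \(Y=o(1)\) up to \(N=\eta/h\), which proves the lemma.
\end{proof}

The negative part of \(f\) is much smaller than this bound suggests. It
vanishes at bounded velocities, and at large velocities it is damped
quickly.

\begin{lemma}\label{lem:neg}
For every \(P>0\) and all \(\eps<\eps(P)\),
\[
f_-\le\la V\ra^{-q}e^{-Pt/h}.
\]
\end{lemma}

\begin{proof}
Where \(f<0\),
\[
\T f_-+\nu_ff_-=-Q^+(f,f)\le2Q^+\big(M+|f-M|,f_-\big).
\]
Put \(Z=\la V\ra^qe^{Pt/h}f_-\) and \(Y=\sup Z<\infty\). We apply
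Lemma~\ref{lem:gain} with \(N=0\) and choose \(R_0\) large in terms of \(P\).
For small \(\eps\), wherever \(|V|\ge R_0\) and \(Z>0\),
\[
\T Z\le\rho|V|\big(-(1-\alpha)Z+(\vartheta+\alpha)Y\big).
\]
For small \(\eps\) we also have \(Z\le1\) at \(t=0\), and \(f>0\) for
\(|V|\le R_0\). Hence \(Y\le\max\{1,\vartheta_1Y\}\), and so \(Y\le1\).
\end{proof}

Fix \(0<t_1<t_0\) and put \(E=\exp(-Pt_1/2h)\). For \(t\ge t_1/2\),
Lemmas~\ref{lem:gain} and \ref{lem:neg} give \(f\ge f_+-E\) and
\(Q^+(f,f)\ge Q^+(f_+,f_+)-CE\). Consider a piece of a characteristic, of
length \(\tau\), on which \(t\ge t_1/2\) and \(\la v\ra\le CR\). Duhamel's formula
and \eqref{nu} show that
\begin{equation}\label{duhamel}
f(\text{end})\ge e^{-CR\tau}\Big(f_+(\text{start})
+\int_0^\tau Q^+(f_+,f_+)\,d\tau'\Big)-CE
\end{equation}
for \(\eps<\eps(P)\), with constants independent of \(P\).

\begin{lemma}\label{lem:lower}
Let \(u_1\) and \(b_1\) be the values of \(u\) and \(b\) at a point \((t_1,x_1)\), and
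let \(\delta>0\). There are \(r>0\) and a sequence \(R_j\to\infty\) with the
following property. For every \(K>0\) and all large \(j\), the solution with
\(h=K/R_j^2\) satisfies
\[
f\ge e^{-(1+\delta)b_1R_j^2}\qquad\text{for}\quad
|t-t_1|+|x-x_1|\le r,\quad|v-u_1|\le R_j .
\]
\end{lemma}

\begin{proof}
Let \(R_0\ge2\) and \(R_{i+1}^2=2R_i^2-2\), so that \(R_i^2-2=2^i(R_0^2-2)\). Let
\(\ell_i\) be the infimum of \(f\) over the set
\[
\Omega_i=\big\{|t-t_1|+|x-x_1|\le r(1+2^{-i/2}),\ |v-u_1|\le R_i\big\},
\]
where \(r\) is so small that \(t_1/2\le t\le t_0\) on \(\Omega_0\).

Follow a characteristic backwards from \(\Omega_{i+1}\) for \(\tau=R_i^{-2}\).
The point \((t,x)\) moves by at most \(Ch/R_i\), and \(|v-u_1|^2\) changes by at
most \(C\eps\). So for small \(\eps\), uniformly in \(i\), the point \((t,x)\)
stays in the projection of \(\Omega_i\), and \(|v-u_1|^2\le2R_i^2-1\). If
\(\ell_i>0\), Lemma~\ref{lem:spread} and \eqref{duhamel} give
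\[
\ell_{i+1}\ge c_0R_i^{-3}\ell_i^2-CE,
\]
with \(0<c_0\le1\) independent of \(R_0\) and \(r\). Put
\(\lambda_i=\frac16c_0R_i^{-3}\ell_i\). Since \(R_{i+1}^3\le2^{3/2}R_i^3\), it
follows that \(\lambda_{i+1}\ge\lambda_i^2\) whenever \(\lambda_i>0\) and
\(CE\le\lambda_i^2\).

Choose \(R_0\) large and then \(r\) small. By \eqref{family}, for small \(\eps\),
\[
\lambda_0\ge\exp\big(-(1+\delta)b_1(R_0^2-2)\big).
\]
Given \(K\), choose \(P\) with \(Pt_1/2K>2(1+\delta)b_1\). For \(h=K/R_j^2\) and large
\(j\) we then have \(CE\le e^{-(1+\delta)b_1R_j^2}\). By induction,
\(\lambda_i\ge\exp(-(1+\delta)b_1(R_i^2-2))\) for all \(i\le j\). Since
\(\ell_j\ge\lambda_j\), the lemma follows.
\end{proof}

Analyticity enters through a form of the two-constants theorem \cite{Ra}.

\begin{lemma}\label{lem:two}
Let \(\ph\) be analytic in \(|\eps|\le\eps_0\), with \(|\ph|\le1\) there and
\(|\ph|\le m\le1\) on the real interval \((0,l]\). Then
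\[
|\ph(\eps)|\le m^{1-\zeta},\qquad
\zeta=\frac{\log(4\eps/l)}{\log(\eps_0/l)},\qquad l<\eps<\eps_0 .
\]
\end{lemma}

\begin{proof}
The Green function of the complement of \([0,l]\) with pole at infinity is
\(\Gamma(\eps)=\log|z+\sqrt{z^2-1}|\), where \(z=2\eps/l-1\). It is at least
\(\log(\eps_0/l)\) on the circle \(|\eps|=\eps_0\), and at most \(\log(4\eps/l)\)
for real \(\eps>l\). Apply the maximum principle in the slit disc to
\(\log|\ph|-\big(1-\Gamma/\log(\eps_0/l)\big)\log m\).
\end{proof}

\section{Inequalities for the Chapman--Enskog coefficients}
\label{sec:coef}

We begin with the inelastic shear flow. Let \(e<1\), and let \(\|\cdot\|\) be
the norm of \(X\). Since \(\omega(v')\le\omega(v)\omega(w)\),
\begin{equation}\label{bilinear}
\|Q^+(g,\tilde g)\|+\|g\,\nu_{\tilde g}\|\le C\,\|\la v\ra g\|\,\|\la v\ra\tilde g\| .
\end{equation}
Put \(\K g=Q^+(G,g)+Q^+(g,G)\), so that
\[
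\A g=\kappa\dv(vg)+\nu_Gg-\K g+G\nu_g .
\]
The weak form gives
\begin{equation}\label{povzner}
\|\K g\|\le\int|g|\,\psi\,\omega\,dv,\qquad \psi(v)\le C\la v\ra,\qquad
\psi(v)=o(|v|)\quad(|v|\to\infty),
\end{equation}
where
\[
\psi(v)=\frac1{4\pi}\iint G(w)\,|v-w|\,
\frac{\omega(v')+\omega(w')}{\omega(v)}\,d\sigma\,dw .
\]
Indeed, let \(|v|\to\infty\) along a ray. For fixed \(w\) and almost every
\(\sigma\), the ratios \(|v'|/|v|\) and \(|w'|/|v|\) have limits less than one.
Dominated convergence applies by \eqref{Gbounds}, and \(\psi\) is isotropic.
Estimate \eqref{povzner} plays the role of the Povzner inequality of
\cite{BGP}.

\begin{lemma}\label{lem:res}
There is \(\lambda_0>\kappa\) such that, for \(\lambda\ge\lambda_0\), the operator
\(\lambda+\A\) maps \(X^1\) one-to-one onto \(X\), and
\[
\lambda\|g\|+\|\la v\ra g\|+\|Dg\|\le C\,\|(\lambda+\A)g\| .
\]
\end{lemma}

\begin{proof}
Integrating along rays we find
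\[
\int\operatorname{sign}(g)\dv(vg)\,\omega\,dv=-\frac12\int|g|\sqrt{|v|}\,\omega\,dv .
\]
We also have \(\nu_G\ge|v|\) and \(\|G\nu_g\|\le C\|g\|\). With \eqref{povzner}
this gives
\[
\int\operatorname{sign}(g)\,(\A g)\,\omega\,dv\ge\tfrac12\|\la v\ra g\|-C\|g\| .
\]
This bounds the first two terms for large \(\lambda\), and \(Dg\) is then
bounded from the equation. The same estimate holds when \(\K g-G\nu_g\) is
multiplied by any number in \([0,1]\). When that number is zero, the equation
is solved explicitly along rays, starting from the origin. Surjectivity
follows by the method of continuity.
\end{proof}

The term \(k\kappa\) in \eqref{rec} compensates the derivative lost at each
step of the recursion. It is present only because the gas cools.

\begin{lemma}\label{lem:geom}
If \(e<1\), every Chapman--Enskog series satisfies
\[
n_k:=k\|F_k\|+\|\la v\ra F_k\|+\|DF_k\|+|\Lambda_k|\le C^k,\qquad
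\operatorname{ess\,sup}\,\omega|F_k|\le C^k .
\]
\end{lemma}

\begin{proof}
{\em Step 1: Integral bounds.} We write
\begin{equation}\label{split}
v_1\partial_{v_2}=\frac{v_1v_2}{|v|^2}\,D
+\sum_j\frac{v_1v_j}{|v|^2}\,\big(v_j\partial_{v_2}-v_2\partial_{v_j}\big).
\end{equation}
Along the orbits of a group of rotations about an axis, \(F_k\) is a
trigonometric polynomial of degree at most \(2k\). By Bernstein's inequality,
each rotation field in \eqref{split} increases its \(L^1\) and \(L^\infty\)
norms on spheres by a factor of at most \(2k\). Together with
\eqref{bilinear} this gives
\[
\|S_k\|\le C\Big(n_{k-1}+\sum_{i=1}^{k-1}n_in_{k-i}\Big),\qquad k\ge2 .
\]
Integrate \eqref{rec} against \(|v|^2\). Since \(\int G_*|v|^2dv=-6\), we obtain
\(|\Lambda_k|\le C(\|S_k\|+\|F_k\|)\). For large \(k\), Lemma~\ref{lem:res} now
yields \(n_k\le C(\|S_k\|+\|F_k\|)\). The last term is at most \(Cn_k/k\) and
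can be absorbed. Enlarging \(C\) to cover the finitely many remaining \(k\), and
setting \(n_0=0\), we have
\[
n_k\le C\Big(1+n_{k-1}+\sum_{i=1}^{k-1}n_in_{k-i}\Big),\qquad k\ge1 .
\]
For \(0<a<\frac12\), the sums \(y_N=\sum_{k\le N}n_ka^k\) therefore satisfy
\(y_N\le C(2a+ay_{N-1}+y_{N-1}^2)\). They remain bounded if \(a\) is small,
and so \(n_k\le C^k\).

{\em Step 2: Pointwise bounds for \(|v|\ge1\).} A spherical polynomial of degree
\(2k\) is bounded by \((2k+1)^2\) times the mean of its absolute value. Hence,
for \(|v|=r\ge1\),
\[
|F_k(v)|\le Ck^2\int_r^\infty\!\!\int_{S^2}|DF_k(r'\sigma)|\,d\sigma\,\frac{dr'}{r'}
\le Ck^2\,\omega(v)^{-1}\|DF_k\| .
\]

{\em Step 3: The unit ball.} Let \(m_k\) be the essential supremum of
\(k|F_k|+|DF_k|\) over \(|v|\le1\). Equation \eqref{rec} reads
\[
\kappa(k+3+D)F_k+\nu_GF_k=H_k,\qquad H_k=\K F_k-G\nu_{F_k}-\Lambda_kG_*+S_k .
\]
Integration from the origin gives
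\begin{equation}\label{hardy}
|F_k(v)|\le\kappa^{-1}\int_0^1s^{k+2}\,|H_k(sv)|\,ds .
\end{equation}
We estimate \(Q^+(F_k,G)\) by \eqref{carleman}, the other gain terms by
\eqref{young}, and \(v_1\partial_{v_2}F_{k-1}\) by \eqref{split}. With Steps 1
and 2 we obtain, for \(|v|\le1\),
\[
|H_k|\le C\,|F_k|*|v|^{-1}+C_1^k+\sum_{j=1}^{k-1}C_1^{k-j}m_j .
\]
Suppose that \(m_j<\infty\) for \(j<k\). Since \(F_k\in L^1\), the function \(H_k\)
is square integrable on the ball, and by \eqref{hardy} so is \(F_k\). The
convolution is then bounded, and so \(m_k<\infty\).

Finally, \eqref{hardy} and the equation show that \(m_k\) is at most \(C\) times
the supremum of \(|H_k|\) over the ball. The convolution is at most
\(Cm_k/k+C^k\), and the first of these terms is absorbed for large \(k\). Thus
\(m_k\le C_2^k+\sum_{j<k}C_2^{k-j}m_j\) for all \(k\), which implies
\(m_k\le C^k\).
\end{proof}

We now return to \(e=1\) and to general hydrodynamic fields. Put
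\[
f=\rho T^{-3/2}\Phi(\xi),\qquad\xi=(v-u)/\sqrt T,\qquad\nu_0=\rho\sqrt T .
\]
With \(d_t=\partial_t+u\cdot\nabla_x\) and
\(\mathcal S=d_t+\sqrt T\,\xi\cdot\nabla_x\), acting at fixed \(\xi\), equation
\eqref{be} becomes
\begin{equation}\label{Phi}
\mathcal S\Phi+\Phi\,\mathcal S\log\frac\rho{T^{3/2}}
-\Big(\frac{\mathcal Su}{\sqrt T}+\frac\xi2\,\mathcal S\log T\Big)\cdot\nabla_\xi\Phi
=\frac{\nu_0}\eps\,Q(\Phi,\Phi).
\end{equation}
Let \(\mu\) be the standard Gaussian, let \((\cdot,\cdot)\) be the scalar
product of \(L^2(\mu)\), and put
\[
A=\tfrac12\,\xi\,(|\xi|^2-5),\qquad B=\xi\otimes\xi-\tfrac13|\xi|^2I,\qquad
L\phi=-\mu^{-1}\big(Q(\mu,\mu\phi)+Q(\mu\phi,\mu)\big).
\]
On the orthogonal complement of the collision invariants, \(L\) is
self-adjoint and positive, with bounded inverse.

In the Chapman--Enskog method \cite{ChCo,Gr} one sets
\(\Phi=\mu\,(1+\sum_{k\ge1}\eps^k\phi_k)\), with \(\phi_k\) in that complement,
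and
\[
\Pi_k=\rho T\,(B,\phi_k),\qquad J_k=\rho T^{3/2}(A,\phi_k).
\]
Time derivatives are eliminated by the conservation laws
\begin{equation}\label{cons}
\begin{gathered}
d_t\rho=-\rho\dv u,\qquad\rho\,d_tu=-\nabla(\rho T)-\dv\Pi,\\
\tfrac32\rho\,d_tT=-\rho T\dv u-\Pi:\Sigma-\dv J,
\end{gathered}
\end{equation}
where \(\Pi=\sum\eps^k\Pi_k\) and \(J=\sum\eps^kJ_k\). Each \(\phi_k\) is then a
polynomial in the spatial derivatives of \(\rho,u,T\), of total order \(k\),
with coefficients depending on \(\rho\), \(T\) and \(\xi\). We isolate its
dependence on \(\theta=\frac13\dv u\).

\begin{lemma}\label{lem:lead}
Up to terms of degree at most \(k-2\) in \(\theta\),
\[
\phi_k=(-1)^k\prod_{j=1}^{k-1}(3j-1)\ \frac{\theta^{k-1}}{\nu_0^k}\,
L^{-k}\Big(B:\Sigma+A\cdot\frac{\nabla T}{\sqrt T}\Big).
\]
\end{lemma}

\begin{proof}
Assign rank \(0\) to \(\theta\), rank \(1\) to the components of \(\nabla\rho\),
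\(\nabla T\) and \(\nabla u-\theta I\), and rank \(j\) to the derivatives of order
\(j\ge2\). The rank of a monomial is the sum of the ranks of its factors. Let
\(\I\) be the ideal spanned by the monomials of rank at least \(2\), and let
\(\equiv\) denote equality modulo \(\I\). A monomial in \(\I\) of total order \(k\)
has degree at most \(k-2\) in \(\theta\). It therefore suffices to prove the
formula modulo \(\I\).

A spatial derivative maps \(\theta\), and every monomial of positive rank,
into \(\I\). Let \(d_t^0\) be the derivation defined by \eqref{cons} with
\(\Pi=J=0\). Then \(d_t^0\rho=-3\theta\rho\) and \(d_t^0T=-2\theta T\). The relation
\(d_t^0\partial_i=\partial_id_t^0-(\partial_iu)\cdot\nabla\) gives
\begin{gather*}
d_t^0\theta\equiv-\theta^2,\qquad
d_t^0(\nabla u-\theta I)\equiv-2\theta\,(\nabla u-\theta I),\\
d_t^0\nabla\log\rho\equiv-\theta\,\nabla\log\rho,\qquad
d_t^0\nabla\log T\equiv-\theta\,\nabla\log T .
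\end{gather*}
By induction on the order of the derivatives, it also gives
\(d_t^0\I\subset\I\).

For \(k=1\) the formula is the classical one. Assume it for
\(\phi_1,\dots,\phi_k\), so that all their monomials have positive rank.
Then \(\dv\Pi_j\), \(\Pi_j:\Sigma\) and \(\dv J_j\) lie in \(\I\) for \(j\le k\).
Hence the corrections to \(d_t^0\) contribute only elements of \(\I\) to the
terms of order \(\eps^k\) in \eqref{Phi}. The coefficients of \(\Phi\) and
\(\nabla_\xi\Phi\) in \eqref{Phi} have no part of rank zero, since these parts
are \(-3\theta+3\theta\) and \(\theta\xi-\theta\xi\). Their products with
\(\mu\phi_k\) and \(\nabla_\xi(\mu\phi_k)\) are therefore in \(\I\). So are
\(\nabla_x\phi_k\) and the terms \(Q(\mu\phi_i,\mu\phi_j)\) with \(i,j\ge1\). What
remains at order \(\eps^k\) is
\[
\nu_0L\phi_{k+1}\equiv-d_t^0\phi_k .
\]
Modulo \(\I\), the derivation \(d_t^0\) multiplies \(\nu_0\) by \(-4\theta\), and it
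multiplies both \(\Sigma\) and \(\nabla T/\sqrt T\) by \(-2\theta\). Thus
\[
d_t^0\phi_k\equiv\big(-(k-1)+4k-2\big)\theta\phi_k=(3k-1)\theta\phi_k ,
\]
which completes the induction.
\end{proof}

\section{Proofs of Theorems \ref{thm:hilbert}, \ref{thm:shear} and \ref{thm:flux}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Suppose that the upper limit is finite. Then \(f^\eps=\sum\eps^kf_k\) is
analytic and bounded in the norm \(\|\cdot\|_q\) on a complex disc
\(|\eps|\le\eps_0\). By \eqref{hilbert} and Lemma~\ref{lem:gain}, for small
\(\eps>0\) it satisfies \eqref{family} in case (H).

Choose \(0<t_1<t_0\) and points \(x_1,x_2\) with \(T(t_1,x_1)>T(t_1,x_2)\). The
corresponding values of \(b\) satisfy \(b_1<b_2\). Fix \(0<\delta\le\frac12\) such
that
\begin{equation}\label{gap}
(1+2\delta)b_1<(1-2\delta)b_2 .
\end{equation}
Let \(R=R_j\) be given by Lemma~\ref{lem:lower}, write \(x_2-x_1=d\,n\) with
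\(|n|=1\), and put
\[
v=u_1+Rn,\qquad\ph(\eps)=f^\eps(t_1,x_2,v).
\]

{\em Step 1: Lower bound.} Take \(\eps=K/R^2\) and follow the characteristic
through \((t_1,x_2,v)\) back to the time \(t_1-d/R\). Its length is
\(\tau=d/(R\eps)\), and it starts within \(O(1/R)\) of \(x_1\). By
Lemma~\ref{lem:lower} and \eqref{duhamel},
\[
\ph(K/R^2)\ge\exp\big(-(1+\delta)b_1R^2-CR^2/K\big)-C\exp\big(-Pt_1R^2/2K\big),
\]
with \(C\) independent of \(K\) and \(P\). Choosing first \(K\) and then \(P\) large,
we obtain for all large \(j\)
\[
\ph(K/R^2)\ge e^{-(1+2\delta)b_1R^2}.
\]

{\em Step 2: Upper bound.} At \((t_1,x_2)\) we have \(|V|=R+O(1)\). For large
\(j\), Lemma~\ref{lem:upper} gives
\[
|\ph(\eps)|\le Ce^{-(1-\delta)b_2|V|^2}\qquad\text{for}\quad
0<\eps\le l=\frac{\eta t_1}{2b_2R^2}.
\]
We may assume that \(K/R^2>l\). Apply Lemma~\ref{lem:two} to \(\ph/C\) at the
point \(\eps=K/R^2\). The ratio \(\eps/l\) does not depend on \(j\), whereas
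\(\eps_0/l\to\infty\). Hence \(\zeta\to0\), and for large \(j\)
\[
|\ph(K/R^2)|\le e^{-(1-2\delta)b_2R^2}.
\]
By \eqref{gap}, this contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
{\em Part {\rm(i)}.} Suppose that \(F(a)=\sum a^kF_k\) converges in the norm
\(\|\cdot\|_q\) on a disc. Integrating \eqref{F} against \(|v|^2\), order by
order, gives \(\Lambda(a)=-\frac a3\int v_1v_2F\,dv\). Hence \(\Lambda\) is
analytic, \(\Lambda(a)=O(a^2)\), and \eqref{F} holds in the sense of
distributions. Let \(T^\eps\) solve
\[
\frac{dT}{dt}=-2\eps^{-2}\Lambda\big(\eps/\sqrt T\big)\,T^{3/2},\qquad T(t_1)=1 .
\]
The right-hand side is analytic in \((\eps,T)\) near \((0,1)\). If \(t_1\) is small,
\(T^\eps\) therefore exists on \([0,2t_1]\) and converges there in \(C^1\) as
\(\eps\to0\). The functions
\[
f^\eps=(T^\eps)^{-3/2}F\big(\eps/\sqrt{T^\eps},\,v/\sqrt{T^\eps}\big)
\]
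satisfy \eqref{family} in case (S), and \(f^\eps(t_1)=F(\eps)\).

Take \(\delta=\frac12\), note that \(b=\frac12\) at \(t=t_1\), and let \(R=R_j\) be
given by Lemma~\ref{lem:lower}. Put \(v=(R,3R,0)\) and \(\ph(\eps)=F(\eps,v)\). For
\(\eps=\sqrt K/R\), the characteristic of length \(\tau=3/\eps\) ending at
\((t_1,v)\) starts at the time \(t_1-3\eps\) with velocity \((R,0,0)\). By
Lemma~\ref{lem:lower} and \eqref{duhamel}, if \(K\), \(P\) and \(j\) are chosen
large in this order,
\[
\ph(\sqrt K/R)\ge\exp\big(-\tfrac34R^2-CR^2/\sqrt K\big)-CE\ge e^{-R^2}.
\]
On the other hand \(|v|^2=10R^2\), and Lemma~\ref{lem:upper} gives
\(|\ph(\eps)|\le Ce^{-5R^2/2}\) for \(0<\eps\le\sqrt{2\eta t_1/5}\,/R\). As in the
previous proof, Lemma~\ref{lem:two} yields
\(|\ph(\sqrt K/R)|\le e^{-2R^2}\) for large \(j\). This is a contradiction.

{\em Part {\rm(ii)}.} The bounds are those of Lemma~\ref{lem:geom}. By
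\eqref{bilinear} and \eqref{split}, the sum satisfies \eqref{F} in \(X\) for
small \(|a|\). It remains to prove that it is nonnegative.

Let \(a_0\) be real and small, so that \(\Lambda(a)\ge\kappa/2\) for
\(|a|\le|a_0|\). Solve \(da/d\tau=\Lambda(a)a\) with \(a(0)=a_0\) for \(\tau\le0\).
Then \(a(\tau)\to0\) as \(\tau\to-\infty\), and \(F=F(a(\tau))\) satisfies
\[
\partial_\tau F+\Lambda\dv(vF)+a\,v_1\partial_{v_2}F+\nu_FF=Q^+(F,F).
\]
We have \(-Q^+(F,F)\le Q^+(F_+,F_-)+Q^+(F_-,F_+)\) and \(F_+\le G+|F-G|\).
Using \eqref{bilinear} and \eqref{povzner} we find
\[
\frac d{d\tau}\|F_-\|\le\int\Big(C\sqrt{|v|}+\psi(v)+C|a_0|\la v\ra-|v|\Big)
F_-\,\omega\,dv .
\]
For small \(|a_0|\), the bracket is negative outside a ball that does not
depend on \(a_0\). In that ball \(F_-=0\), by \eqref{Gbounds} and uniform
convergence. So \(\|F_-\|\) is nonincreasing in \(\tau\). It tends to zero as
\(\tau\to-\infty\), and hence it vanishes.

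{\em Part {\rm(iii)}.} Let \(X_0\) be the subspace of \(X\) with zero mass and
momentum. Mischler and Mouhot \cite[Theorem 1.1]{MM2} proved that, for \(e\)
close to one, the profile \(G\) is unique and the linearized operator \(-\A\)
has its spectrum in the open left half-plane. Their result holds on the
functions with zero mass and momentum in \(L^1\) with the weights
\(\exp(c|v|^s)\), \(c>0\), \(0<s<1\), and so on \(X_0\). By Lemma~\ref{lem:res} the
domain of this operator is \(X^1\cap X_0\). Thus \(k\kappa+\A\) maps
\(X^1\cap X_0\) one-to-one onto \(X_0\) for every \(k\ge1\).

The function \(G_\lambda=\lambda^3G(\lambda v)\) solves \eqref{hcs} with
\(\kappa/\lambda\) in place of \(\kappa\). Differentiating at \(\lambda=1\) gives
\(\A G_*=\kappa G_*\), and in particular \(G_*\in X^1\cap X_0\). Suppose that
\(F_1,\dots,F_{k-1}\) have been constructed. Then \(S_k\in X_0\), and \(S_k\) has
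degree at most \(2k\) on spheres. The first equation in \eqref{rec} is
equivalent to
\[
F_k=(k\kappa+\A)^{-1}S_k-\frac{\Lambda_k}{(k+1)\kappa}\,G_* .
\]
Since \(\int G_*|v|^2dv\ne0\), exactly one value of \(\Lambda_k\) makes the energy
of \(F_k\) vanish. The bound on the degree is preserved, because \(\A\) commutes
with rotations. For any \(e<1\) and \(k\kappa\ge\lambda_0\), the same step is
justified by Lemma~\ref{lem:res} alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
At \(x_0\), adding \(s(x-x_0)\) to \(u\) replaces \(\theta\) by \(\theta+s\) and leaves
the other variables of Lemma~\ref{lem:lead} unchanged. Suppose that
\(\Sigma(x_0)\ne0\), and put \(g=B:\Sigma\). The function \(g\) is even, \(A\) is odd,
and \(L\) preserves parity. Hence \(\Pi_k(s):\Sigma\) is a polynomial in \(s\) of
degree \(k-1\), whose leading coefficient has modulus
\[
\rho T\,\nu_0^{-k}\,(g,L^{-k}g)\prod_{j=1}^{k-1}(3j-1).
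\]
Jensen's inequality for the spectral measure of \(L\) gives
\[
(g,L^{-k}g)\ge(g,g)^{k+1}\,(g,Lg)^{-k}.
\]
So the leading coefficient is at least \(c^kk!\) in modulus. Let \(p_k\) be the
monic polynomial obtained on dividing by it.

If \((|\Pi_k(s)|/k!)^{1/k}\to0\), then for every \(\eta>0\) the point \(s\) belongs
to
\[
\bigcup_{N\ge2}\ \bigcap_{k\ge N}\big\{z\in\mathbb C:\ |p_k(z)|\le\eta^{k-1}\big\}.
\]
Each set in braces has logarithmic capacity \(\eta\), and capacity is continuous
along increasing unions \cite{Ra}. The set of such \(s\) therefore has
capacity at most \(\eta\) for every \(\eta>0\), that is, capacity zero.

The same argument applies to \(J_k(s)\cdot\nabla T\), with
\(g=A\cdot\nabla T\). The union of the two exceptional sets again has capacity
zero.
\end{proof}

\section*{Concluding Remarks}

Some cases are left open. Theorem~\ref{thm:hilbert} does not cover flows
whose temperature is uniform at leading order. For the elastic shear flow
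we have proved divergence of the distribution function but not of the
stress, since this particular flow could lie in the exceptional set of
Theorem~\ref{thm:flux}. For strongly inelastic collisions we have not
excluded the finitely many resonances that could obstruct the recursion
\eqref{rec}. Finally, in the model of \cite{Sa} the radius of convergence
equals the reduced shear rate of the steady state. It would be interesting
to know whether the same is true for hard spheres.

\end{document}
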